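\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{\bf Exact Thermodynamics of Ideal Gases in Doubly Special Relativity for All Masses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the ideal gas of Magueijo--Smolin Doubly Special Relativity for every mass $m$, below or above the invariant energy $\kappa$.
The classical partition function reduces to a Humbert function.
We give a series whose first $J$ terms have relative error at most $\sqrt2\,J^{-3/2}2^{-J}$, whatever the mass, temperature, measure and statistics.
For any non-increasing measure, the equation of state is proved to be stiffer than in Special Relativity at all temperatures.
For the classical gas with unmodified measure, the heat capacity has exactly one maximum if $0<m<\kappa$ and none if $m\ge\kappa$.
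Its adiabatic speed of sound crosses the speed of light exactly once, at a temperature below $0.44\,\kappa$.
\end{abstract}

\section{Introduction}

Most approaches to quantum gravity single out an energy $\kappa$ of the order of the Planck energy. Doubly Special Relativity (DSR) deforms Special Relativity (SR) so that all inertial observers agree on this energy \cite{AC,MS}. In the Magueijo--Smolin model \cite{MS} the dispersion relation changes and $\kappa$ bounds the energy of a particle. The photon gas in DSR has been treated in \cite{DR,ZSM,CGN,Xiong}.

The massive classical gas was studied by Chandra and Chatterjee \cite{CC}. They found a closed form of the partition function for $m=\kappa$ and a series for $m<\kappa$, and reported that their method gives no series for $m>\kappa$. They inferred a stiffer equation of state from leading order expansions and plots. Later work has dealt with limiting regimes. Mishra and Chandra \cite{MC} solved the Fermi gas at zero temperature, and Das \cite{Das} solved the non-relativistic classical gas. Recently Kar, Kedia and Radhakrishnan \cite{KKR} gave the Sommerfeld expansion of the Fermi gas. At high temperature they integrated numerically, because truncated expansions of the density of states are not uniform and can make the pressure negative.

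Our aim is a solution with no restriction on mass or temperature. We keep the model of \cite{CC}, in which single particle energies add and
\begin{equation}
\e^2-p^2=m^2\left(1-\frac{\e}{\kappa}\right)^2,\qquad 0\le p\le\kappa .
\label{MS}
\end{equation}
We set $\hbar$, $k_B$ and the speed of light to one, and take $0<m<\infty$ unless stated otherwise. With $\mu=m/\kappa$, the rest energy is $m_0=m/(1+\mu)$.

In \S\ref{sec:Z} we obtain a closed form for all masses, and a series that converges at a fixed geometric rate for Boltzmann, Bose and Fermi gases alike. In \S\ref{sec:T} we prove the stiffening, find the shape of the heat capacity and locate the temperature at which sound becomes superluminal. In SR, monotonicity and causality results are known from estimates on Bessel functions \cite{Calvo,RXZ,kin}. We instead count sign changes of a difference of densities, a classical tool in probability \cite{KPB,KN} which can accommodate the cutoff.

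\section{The Partition Function}\label{sec:Z}

Let $\omega=\e-m_0$ be the kinetic energy, and put
\begin{equation}
\sigma=1-\mu^2,\qquad \alpha=\frac{\sigma}{m},\qquad \Delta=\kappa-m_0=\frac{\kappa}{1+\mu}.
\end{equation}
Since $m(1-\e/\kappa)=m_0-\mu\omega$, the relation (\ref{MS}) becomes
\begin{equation}
p^2=2m\omega+\sigma\omega^2,\qquad 0\le\omega\le\Delta .
\label{p2}
\end{equation}
The density of states is therefore
\begin{equation}
g(\omega)=p^2\frac{dp}{d\omega}=p\,(m+\sigma\omega)
=\sqrt2\,m^{3/2}\,\omega^{1/2}(1+\alpha\omega)\left(1+\frac{\alpha\omega}{2}\right)^{1/2}.
\label{g}
\end{equation}
We note that $1+\alpha\Delta=1/\mu>0$. An SR gas of mass $m'$ has a density of states of the same form, with $m'$ for $m$, $1/m'$ for $\alpha$, and no cutoff.

We allow a modified measure $f(\omega)\,d^3p$ with $f\ge0$, and write
\begin{equation}
\mathcal I[w]=\int_0^\Delta g(\omega)\,w(\omega)\,d\omega .
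\end{equation}
For $N$ classical particles in a volume $V$ at temperature $T=1/\beta$ we have $Z_N=Z_1^N/N!$, with $Z_1=V\mathcal I[fe^{-\beta\omega}]/2\pi^2$. For all three statistics, the pressure and the kinetic energy density per spin state are
\begin{equation}
P=\frac{T}{2\pi^2}\,\mathcal I[f\varphi(\beta\omega)],\qquad
\rho=\frac{1}{2\pi^2}\,\mathcal I[-f\omega\,\varphi'(\beta\omega)].
\label{Prho}
\end{equation}
Here $\varphi(y)$ is $\zeta e^{-y}$ (Boltzmann), $\ln(1+\zeta e^{-y})$ (Fermi) or $-\ln(1-\zeta e^{-y})$ (Bose, $\zeta\le1$). The fugacity $\zeta$ is measured from the rest energy. For $f=1$ we write $Z_1^0=Vz/2\pi^2$, so that $z=\mathcal I[e^{-\beta\omega}]$.

\subsection{Closed form of $Z_1^0$}

Put
\begin{equation}
b=\beta\Delta,\qquad \lambda=\frac{\kappa-m}{\kappa+m}=1-\frac{2m_0}{\kappa}.
\end{equation}
Under $\omega=\Delta(1-t)$, the relation (\ref{p2}) factorizes as $p^2=\kappa^2(1-t)(1-\lambda t)$. Since $g\,d\omega=d(p^3/3)$, an integration by parts gives
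\begin{equation}
z=\frac{\kappa^3}{3}e^{-b}\left[1+b\int_0^1(1-t)^{3/2}(1-\lambda t)^{3/2}e^{bt}\,dt\right].
\label{euler}
\end{equation}
The binomial series of $(1-\lambda t)^{3/2}$ converges absolutely and uniformly for $|\lambda t|\le1$. We may therefore expand it and $e^{bt}$, and integrate term by term using $\int_0^1t^n(1-t)^{3/2}dt=\frac25(1)_n/(\frac72)_n$. The result is
\begin{equation}
\boxed{\;Z_1^0=\frac{V\kappa^3}{6\pi^2}\,e^{-b}\left[1+\frac{2b}{5}\,\Phi_1\!\left(1,-\tfrac32;\tfrac72;\lambda,b\right)\right]\;}
\label{closed}
\end{equation}
where
\begin{equation}
\Phi_1\!\left(1,-\tfrac32;\tfrac72;\lambda,b\right)=\sum_{j,k\ge0}\frac{(1)_{j+k}\,(-\frac32)_j}{(\frac72)_{j+k}}\,\frac{\lambda^j b^k}{j!\,k!}
\end{equation}
is Humbert's confluent hypergeometric function (\S5.7.1 of \cite{Erdelyi}). The series converges absolutely for $-1\le\lambda\le1$, which is the whole range $0\le m\le\infty$.

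Thus one formula replaces the three cases of \cite{CC}. At $\lambda=1$ it is the photon result of \cite{DR}. At $\lambda=0$ it reduces to $z=\sqrt2(\kappa T)^{3/2}\gamma(\frac32,\frac{\beta\kappa}{2})$, as in \cite{CC}. The missing case $m>\kappa$ is $\lambda<0$.

\subsection{A uniformly convergent series}

The number of terms needed in (\ref{closed}) grows as $T$ falls. We now construct a series free of this defect, for any weight $w\ge0$ with $\mathcal I[w]<\infty$. The idea is to write $g$ everywhere as a positive factor times $\sqrt{1+\xi}$ with $|\xi|\le\frac12$.

\subsubsection{Case I: $m\ge\kappa/2$}
Here $\alpha\Delta/2=(1-\mu)/2\mu$ lies in $(-\frac12,\frac12]$. We can take $\xi=\alpha\omega/2$ in (\ref{g}) on the whole interval. We put $\omega_1=\Delta$.

\subsubsection{Case II: $0<m<\kappa/2$}
We split the interval at $\omega_1=1/\alpha<\Delta$. Below $\omega_1$ we again take $\xi=\alpha\omega/2$. Above it we use the variable $t=1+\alpha\omega\in[2,1/\mu]$, for which
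\begin{equation}
g\,d\omega=m^3\sigma^{-3/2}\,t^2\sqrt{1-t^{-2}}\;dt,
\label{gt}
\end{equation}
and take $\xi=-t^{-2}$. This last expansion is the one that \cite{CC} applies to the states beyond the cutoff.

\subsubsection{The series and its error}
Expanding $\sqrt{1+\xi}$, we are led in both cases to
\begin{align}
A_r&=\sqrt2\,m^{3/2}\left(\frac{\alpha}{2}\right)^r\int_0^{\omega_1}\omega^{r+1/2}(1+\alpha\omega)\,w(\omega)\,d\omega,\\
B_r&=(-1)^rm^3\sigma^{-3/2}\int_2^{1/\mu}t^{2-2r}\,w\!\left(\frac{t-1}{\alpha}\right)dt,
\end{align}
where $B_r$ is replaced by zero in Case I. We show in Appendix \ref{app:conv} that for every $J\ge1$
\begin{equation}
\boxed{\;\left|\,\mathcal I[w]-\sum_{r=0}^{J-1}\binom{1/2}{r}(A_r+B_r)\right|\le\frac{\sqrt2}{J^{3/2}\,2^{J}}\;\mathcal I[w].\;}
\label{series}
\end{equation}
The bound on the relative error does not depend on $m$, $\kappa$ or $w$. It therefore holds for $Z_1$, $P$ and $\rho$ at any temperature and fugacity, for any measure and for each statistics. Twenty terms always give a relative error below $2\times10^{-8}$. The bound is less than one already for $J=1$, so no truncation can produce the negative pressures mentioned in \cite{KKR}.

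For $z$ the terms are incomplete Gamma functions. With $x=\beta/\alpha$,
\begin{align}
A_r&=\sqrt2\,(mT)^{3/2}\left(\frac{\alpha T}{2}\right)^r\left[\gamma\!\left(r+\tfrac32,\beta\omega_1\right)+\alpha T\,\gamma\!\left(r+\tfrac52,\beta\omega_1\right)\right],\\
B_r&=(-1)^rm^3\sigma^{-3/2}e^{x}x^{2r-3}\left[\Gamma(3-2r,2x)-\Gamma(3-2r,x/\mu)\right].
\end{align}
For quantum gases with $f=1$ they are incomplete Fermi--Dirac or Bose--Einstein integrals.

\subsection{Deviations from the massless and SR cases}

The integral in (\ref{euler}) is holomorphic in $\lambda$ off the ray $[1,\infty)$. Hence $z$ is real analytic in $m_0$ on $(0,\kappa]$, including the points $m=\kappa$ and $m=\infty$. To study the remaining limits, we take $m<\kappa$ and, as in \cite{CC}, add and subtract the states beyond the cutoff:
\begin{equation}
z=z_\infty-R,\qquad z_\infty=\sigma^{3/2}T^3x^2e^xK_2(x),\qquad R=\int_\Delta^\infty g\,e^{-\beta\omega}d\omega .
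\label{split}
\end{equation}

\subsubsection{Deviation from the massless case}
Fix $\kappa$ and $\beta$, so that $x=\beta\kappa\mu/\sigma$. Putting $t=\tau/\mu$ in (\ref{gt}) gives
\[
R=\kappa^3\sigma^{-3/2}e^x\int_1^\infty \tau\sqrt{\tau^2-\mu^2}\;e^{-\beta\kappa \tau/\sigma}\,d\tau .
\]
This is holomorphic in the disc $|\mu|<1$, where $\operatorname{Re}(1/\sigma)>\frac12$. By (9.6.11) of \cite{AS}, the function $x^2[K_2(x)+I_2(x)\ln x]$ is entire. It follows that
\begin{equation}
z=H(\mu)-\sigma^{3/2}T^3x^2e^xI_2(x)\,\ln\mu ,
\end{equation}
with $H$ holomorphic in $|\mu|<1$. This sums all the logarithmic terms. The first of them, $-\frac18\beta\kappa^4\mu^4\ln\mu$, agrees with \cite{CC}. In particular $z$ is three times, and not four times, differentiable at $m_0=0$. Differentiability at this point was left undecided in \cite{CC}.

\subsubsection{Deviation from the SR case}
Now fix $m$ and $\beta$. For $\nu\ge0$ we have $g(\Delta+\nu)=(\kappa+\sigma\nu)(\kappa^2+2\kappa\nu+\sigma\nu^2)^{1/2}$. Both factors lie between $\sigma(\kappa+\nu)$ and $\kappa+\nu$, so
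\begin{equation}
\sigma^2R_0\le R\le R_0,\qquad R_0=e^{-b}\left(\kappa^2T+2\kappa T^2+2T^3\right).
\label{R}
\end{equation}
Thus $R$ is smaller than every power of $1/\kappa$. On the other hand $z_\infty$ is even and holomorphic in $|\mu|<1$, because $x=\beta m/\sigma$ has positive real part there. The expansion of $z$ in $1/\kappa$ at fixed $m$ therefore has only even powers and converges for all $\kappa>m$. Its sum is $z_\infty$, and it exceeds $z$ by the amount bounded in (\ref{R}).

\section{Thermodynamic quantities}\label{sec:T}

We compare the DSR gas with an SR gas of mass $m'$, where $0<m'\le m$. This covers both natural choices, $m'=m_0$ and $m'=m$. As in \cite{CC}, the internal energy $U$ and its density $\rho$ exclude the rest energy.

\subsection{Equation of state}

Let $f$ be positive and non-increasing. We show that for each of the three statistics, at equal temperature and fugacity,
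\begin{equation}
\boxed{\;\frac{P}{\rho}>\left(\frac{P}{\rho}\right)_{SR}\quad\text{for all } m,\ T,\ \zeta .\;}
\label{stiff}
\end{equation}
By (\ref{Prho}), $\rho/P$ is the mean of $\psi(\beta\omega)$, where $\psi(y)=-y\varphi'(y)/\varphi(y)$, in the probability density proportional to $gf\varphi$.

The function $\psi$ is strictly increasing. To see this, put $v=\zeta e^{-y}$, which decreases with $y$.
\begin{itemize}
\item For Boltzmann statistics $\psi=y$.
\item For fermions $\psi=yv/[(1+v)\ln(1+v)]$. The quotient $(1+v)\ln(1+v)/v$ increases with $v$, since its numerator is convex and vanishes at $v=0$.
\item For bosons $\psi=\dfrac{y}{y-\ln\zeta}\,\dfrac{\chi(1-v)}{\chi(v)}$, where $\chi(v)=-\ln(1-v)/v$ is strictly increasing. The first factor is non-decreasing in $y$ and the second is strictly increasing in $y$.
\end{itemize}
The ratio of the DSR probability density to the SR one vanishes for $\omega>\Delta$. For $\omega<\Delta$ it is proportional to
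\[
f(\omega)\,\frac{1+\alpha\omega}{1+\omega/m'}\left(\frac{2+\alpha\omega}{2+\omega/m'}\right)^{1/2},
\]
which decreases because $\alpha<1/m'$. The difference $h$ of the two densities thus changes sign once, from positive to negative, at some $\omega_*$. Since $\int h\,d\omega=0$,
\[
\int\psi(\beta\omega)\,h\,d\omega=\int\left[\psi(\beta\omega)-\psi(\beta\omega_*)\right]h\,d\omega<0 .
\]
This proves (\ref{stiff}). For the classical gas $P=nT$ with $n=N/V$, so (\ref{stiff}) says that $U<U_{SR}$.

The condition on $f$ cannot simply be dropped. Take the measure $f=1+a_1\e/\kappa$ with $a_1>0$, used in the plots of \cite{CC}. For the classical gas with $m=0$ and $T\ll\kappa$ we have $Z_1\propto T^3(1+3a_1T/\kappa)$ up to exponentially small terms. Hence $U/N=3T+3a_1T^2/\kappa+O(T^3/\kappa^2)$, whereas $U_{SR}/N\le3T$ always. By continuity, this measure makes the equation of state softer than in SR at such temperatures for all sufficiently small $m>0$.

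\subsection{Heat capacity and entropy}

From now on we consider the classical gas with $f=1$. The variable $y=\beta\omega$ has the probability density
\begin{equation}
q(y)\propto y^{1/2}(1+\alpha Ty)\left(1+\tfrac12\alpha Ty\right)^{1/2}e^{-y},\qquad 0<y<b,
\label{q}
\end{equation}
which is log-concave for either sign of $\alpha$. Its cumulants are $k_j=\beta^j(-\partial_\beta)^j\ln z$. Writing $D=T\partial_T$ and $c=C_V/N$, we have
\begin{equation}
U=NTk_1,\qquad c=k_2,\qquad Dk_j=k_{j+1}-jk_j .
\label{cum}
\end{equation}
Since $c=\Var(\omega)/T^2$ and $\omega$ is bounded, $c\to0$ as $T\to\infty$. At low temperature, Watson's lemma applied to the moments of (\ref{q}) gives
\begin{equation}
c=\frac32+\frac{15}{4}\,\alpha T+O(T^2).
\label{lowT}
\end{equation}
In Appendix \ref{app:shape} we prove three facts, valid at all temperatures.
\begin{enumerate}
\item[(a)] If $m\ge\kappa$, then $Dc<0$.
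\item[(b)] If $m<\kappa$, then $D^2c<0$ wherever $Dc=0$.
\item[(c)] In SR, $Dc>0$.
\end{enumerate}
Fact (c) is known \cite{kin}, and our argument recovers it.

For $m<\kappa$ we have $\alpha>0$, so $c$ rises above $\frac32$ before tending to zero and must have a maximum. By (b) every stationary point is a strict maximum. There cannot be two, since they would enclose a minimum. We conclude that
\begin{equation}
\boxed{\;\begin{array}{ll}
0<m<\kappa:& c\text{ rises from }\frac32\text{ to a single maximum and then falls to }0,\\[3pt]
m\ge\kappa:& c\text{ falls strictly from }\frac32\text{ to }0 .
\end{array}\;}
\label{shape}
\end{equation}
So $m=\kappa$ is a sharp threshold for the existence of a Schottky-type peak, although $z$ is analytic there. For light particles the temperature $T_p$ of the peak satisfies (Appendix \ref{app:peak})
\begin{equation}
\frac{\kappa}{T_p}=\Lambda+3\ln\Lambda-\ln2+o(1),\qquad \Lambda=2\ln\frac{\kappa}{m}\to\infty .
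\label{peak}
\end{equation}

Next we show that
\begin{equation}
C_V<C_{V,SR}\quad\text{for all } m,\ T .
\label{Cless}
\end{equation}
For $m\ge\kappa$, facts (a) and (c) give $c<\frac32<c_{SR}$. For $m<\kappa$, we vary the cutoff $b$ in (\ref{q}) at fixed $\alpha T$. Then
\[
\frac{\partial k_2}{\partial b}=q(b)\left[(b-k_1)^2-k_2\right]>0
\]
by (\ref{varbounds}). Hence $c$ is less than its value at $b=\infty$, which is that of an SR gas of mass $1/\alpha>m'$. In SR, $c$ depends only on the ratio of temperature to mass, and it increases with this ratio by (c). This gives (\ref{Cless}).

Since $DS=C_V$, the entropy difference $S-S_{SR}$ at equal $N$, $V$ and $T$ is strictly decreasing in $T$. By (\ref{g}) it starts from $\frac32N\ln(m/m')$ at $T=0$. It tends to $-\infty$, because $S$ is bounded above while $S_{SR}$ is not. At equal rest energy the two entropies therefore cross exactly once, which accounts for the behaviour described in \cite{CC}. At equal invariant mass they never cross.

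\subsection{Speed of sound}

It was observed in \cite{CC} that $\partial P/\partial\rho$ at fixed $n$, which equals $1/c$, grows without bound. Sound is governed by the adiabatic derivative with respect to the total energy density $\rho_{\rm tot}=nm_0+\rho$. Along an adiabat $c\,dT=T\,dn/n$ and $d\rho_{\rm tot}=(\rho_{\rm tot}+P)\,dn/n$. With $P=nT$ this gives
\begin{equation}
c_s^2=\frac{1+1/c}{1+\mathcal E},\qquad \mathcal E=\beta m_0+k_1 .
\label{cs}
\end{equation}
By (\ref{stiff}) and (\ref{Cless}), $c_s$ exceeds its SR value at every temperature when $m_0\le m'\le m$. Moreover, $c_s>1$ exactly when $c\,\mathcal E<1$.

Let $T_0$ be the temperature at which $c$ returns to $\frac32$, with $T_0=0$ for $m\ge\kappa$. Since $k_1=T^{-1}\int_0^Tc\,dT'$, the shape (\ref{shape}) has two consequences.
\begin{itemize}
\item For $T\le T_0$ both $c$ and $k_1$ are at least $\frac32$, so $c\,\mathcal E>1$.
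\item For $T>T_0$ we have $Dc<0$, and $c$ is smaller than at all lower temperatures. Hence $c<k_1$ and $D\mathcal E=c-\mathcal E<0$. So $c\,\mathcal E$ decreases strictly.
\end{itemize}
Now $c\,\mathcal E\to\infty$ as $T\to0$ and $c\,\mathcal E\to0$ as $T\to\infty$. There is thus exactly one temperature $T_*$ with $c_s=1$. Sound is subluminal below $T_*$ and superluminal above it. The condition $c\,\mathcal E=1$ reads $T_*^3=\langle\e\rangle\Var(\omega)$. Using $\langle\e\rangle<\kappa$ and $\Var(\omega)\le\Delta^2/12$ from (\ref{varbounds}), we find
\begin{equation}
\boxed{\;T_*<\frac{\kappa}{12^{1/3}\,(1+m/\kappa)^{2/3}}<0.44\,\kappa .\;}
\label{Tstar}
\end{equation}

The exponent $2/3$ is sharp. At fixed $b$ we have $c\,\mathcal E\ge\mu b^3\Var(\omega/\Delta)\to\infty$ as $m\to\infty$, so that $\Delta/T_*\to0$. In this limit $r=p/\kappa$ has the density $3r^2$, and $1-\omega/\Delta\to\sqrt{1-r^2}$. The first two moments of $\sqrt{1-r^2}$ are $3\pi/16$ and $2/5$. Since $\langle\e\rangle\to\kappa$,
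\begin{equation}
T_*\sim\left(\frac25-\frac{9\pi^2}{256}\right)^{1/3}\kappa\left(\frac{\kappa}{m}\right)^{2/3},\qquad m\to\infty .
\end{equation}

No individual particle is superluminal, since $d\e/dp=p/(m+\sigma\omega)$ and $(m+\sigma\omega)^2-p^2=\mu^2(\kappa^2-p^2)\ge0$. However, the integration by parts in (\ref{euler}) shows that
\[
P=\frac n3\left\langle p\,\frac{d\e}{dp}\right\rangle+nT\,\frac{\kappa^3e^{-b}}{3z}.
\]
The second term comes from the edge of momentum space (compare \cite{MC}) and dominates at high temperature. We therefore read $T_*$ as the temperature above which this equation of state cannot describe a causal perfect fluid.

To summarize, the partition function is given for all masses by (\ref{closed}). The series (\ref{series}) has an error bound that is uniform in all parameters and covers quantum gases. The stiffening (\ref{stiff}) holds for all three statistics and every non-increasing measure. For the classical gas with unmodified measure, the heat capacity obeys the dichotomy (\ref{shape}), and causality of sound is lost at a unique temperature bounded by (\ref{Tstar}). We have not extended these last two results to quantum statistics or to modified measures.

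\section*{Appendices}
\appendix

\section{Convergence of the series}\label{app:conv}

Let $C_r=\binom{1/2}{r}$. For $r\ge1$, Bernoulli's inequality gives
\[
\left|\frac{C_{r+1}}{C_r}\right|=1-\frac{3}{2(r+1)}\le\left(\frac{r}{r+1}\right)^{3/2}.
\]
Thus $|C_r|$ decreases and $|C_r|\le\frac12r^{-3/2}$. For $|\xi|\le\frac12$ we have $\sqrt{1+\xi}\ge1/\sqrt2$, and so
\begin{equation}
\left|\sqrt{1+\xi}-\sum_{r=0}^{J-1}C_r\xi^r\right|\le2\,|C_J|\,2^{-J}\le\frac{\sqrt2}{J^{3/2}\,2^J}\sqrt{1+\xi}.
\end{equation}
At each $\omega$, the integrand $gw$ is a non-negative factor times $\sqrt{1+\xi}$. Multiplying by this factor and integrating gives (\ref{series}).

\section{Sign changes and moments}\label{app:sign}

Let $e_0,\dots,e_j$ be alternating signs. We say that a function $h$ has the \emph{pattern} $(e_0,\dots,e_j)$ if its domain splits into $j+1$ consecutive intervals, some possibly empty, with $e_ih\ge0$ on the $i$th. A pattern remains valid if it is lengthened at either end. We use the following classical criterion \cite{KPB,KN}.

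\medskip\noindent
\emph{Let $h$ have finite moments, not vanish almost everywhere, and have the pattern $(e_0,\dots,e_j)$. If $\int y^ih\,dy=0$ for all $i<j$, then $e_j\int y^jh\,dy>0$.}
\medskip

To prove it, discard the empty intervals and merge neighbours of equal sign. Let $y_1,\dots,y_l$, with $l\le j$, be the remaining break points. The function $h\prod_i(y-y_i)$ has one sign, so its integral is non-zero. This forces $l=j$. Nothing was then discarded, and the integral equals $\int y^jh\,dy$ and has the sign $e_j$.

As a first application, a log-concave density on $(0,b)$ with mean $k_1$ and variance $k_2$ satisfies the standard bounds
\begin{equation}
k_2<(b-k_1)^2,\qquad k_2\le\frac{b^2}{12}.
\label{varbounds}
\end{equation}
For the first, subtract from the density of $b-y$ the exponential density with the same mean. The logarithm of their ratio is concave on $(0,b)$, and the difference is negative beyond $b$. The difference therefore has the pattern $(-,+,-)$, and the exponential has the larger variance.

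For the second, rescale to $b=1$ and compare in the same way with the density proportional to $e^{-\theta y}$ on $(0,1)$ that has the same mean. Its variance is
\[
\frac{d^2}{d\theta^2}\ln\frac{\sinh(\theta/2)}{\theta/2}=\sum_{l\ge1}\frac{2(4\pi^2l^2-\theta^2)}{(4\pi^2l^2+\theta^2)^2}\le\sum_{l\ge1}\frac1{2\pi^2l^2}=\frac1{12}.
\]

\section{Shape of the heat capacity}\label{app:shape}

Fix $T$, and put $c=k_2$ and $s=k_1-k_2$, so that $s<b$. We compare $q$ with the shifted Gamma density
\begin{equation}
q_0(y)=\frac{(y-s)^{c-1}e^{-(y-s)}}{\Gamma(c)},\qquad y>s,
\end{equation}
whose first four cumulants are $k_1$, $k_2$, $2k_2$ and $6k_2$. Both densities are extended by zero to the real line. The difference $h=q-q_0$ is not identically zero, and its moments of order $0$, $1$ and $2$ vanish. By (\ref{cum}),
\begin{equation}
\int y^3h\,dy=k_3-2k_2=Dc .
\label{third}
\end{equation}
If $Dc=0$, the first three cumulants agree, and then
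\begin{equation}
D^2c=k_4-5k_3+4k_2=k_4-6k_2=\int y^4h\,dy .
\label{fourth}
\end{equation}

It remains to find the pattern of $h$. Between $0$ and $s$, the sign of $h$ is that of $s$. Beyond the cutoff, $h<0$. On the common support $\max(0,s)<y<b$, the sign of $h$ is that of $\ell=\ln(q/q_0)$. With $x=\beta/\alpha$ we have
\begin{equation}
(y-s)\,\ell'(y)=Q(y)-(c-1),\qquad
Q(y)=\frac{y-s}{2y}+\frac{y-s}{y+x}+\frac{y-s}{2(y+2x)} .
\end{equation}
The last two terms of $Q$ are absent if $\alpha=0$. A pattern of $\ell'$ divides the interval into pieces on which $\ell$ is monotone. It therefore gives a pattern of $\ell$ with one more entry and the same last sign.

\paragraph{Case $\alpha\le0$.}
If $\alpha<0$, then $x<-b$ because $1+\alpha\Delta>0$. Each of the last two terms of $Q$ is then a positive multiple of $1-(L-s)/(L-y)$ for some $L>b$, and so is decreasing and concave.
\begin{itemize}
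\item If $s\ge0$, the first term is concave as well. So $\ell'$ has the pattern $(-,+,-)$ and $\ell$ has $(+,-,+,-)$. The outer regions do not alter this, and $h$ has $(+,-,+,-)$.
\item If $s<0$, the first term is decreasing as well. So $\ell'$ has $(+,-)$, and both $\ell$ and $h$ have $(-,+,-)$.
\end{itemize}
In either case $h$ has the pattern $(+,-,+,-)$. The criterion with $j=3$ and (\ref{third}) give $Dc<0$. This is (a).

\paragraph{Case $\alpha>0$.}
Now $Q$ is a positive combination of terms $(y-s)/(y+d)$ with $d\ge0$.
\begin{itemize}
\item If $s\ge0$, each term is non-decreasing. So $\ell'$ has the pattern $(-,+)$, and $h$ has $(+,-,+)$ on $y<b$.
\item If $s<0$, put $v=1/(y-s)$. Each term equals $1/[1+(s+d)v]$ with a positive denominator, and is convex in $v$. So $\ell'$ has the pattern $(+,-,+)$ in $v$, and hence in $y$. Then $h$ has $(-,+,-,+)$ on $y<b$.
\end{itemize}
In either case $h$ has the pattern $(-,+,-,+)$ on $y<b$.

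In SR we have $b=\infty$, and the criterion with $j=3$ gives $Dc>0$. This is (c).

In DSR the region $y>b$ adds one sign, and $h$ has the pattern $(-,+,-,+,-)$. If $Dc=0$, the third moment of $h$ vanishes too. The criterion with $j=4$ and (\ref{fourth}) then give $D^2c<0$. This is (b).

\section{Position of the maximum}\label{app:peak}

Let $\mu\to0$ with $b=\Lambda+3\ln\Lambda-\ln2+\delta$, where $\delta\neq0$ is fixed. Then $x=\mu b/(1-\mu)\to0$, and $q$ is proportional to $(y+x)\sqrt{y^2+2xy}\;e^{-y}$.

First omit the cutoff. From (\ref{split}) and the convergent expansion $x^2K_2(x)=2-x^2/2+O(x^4\ln x)$, which may be differentiated term by term, we get $c=3-x^2/2+O(x^4\ln x)$ and $Dc=x^2(1+o(1))$.

Now restore the cutoff. The unnormalized weight lies between $y^2e^{-y}$ and $(y+x)^2e^{-y}$. Its total integral tends to $2$, and the part of its $j$th moment beyond $b$ is $b^{j+2}e^{-b}(1+o(1))$. The cutoff therefore changes $\langle y^3\rangle$ by $-\frac12b^5e^{-b}(1+o(1))$, and changes $\langle y\rangle$ and $\langle y^2\rangle$ by $O(b^4e^{-b})$. The quantity $Dc=k_3-2k_2$ is $\langle y^3\rangle$ plus a polynomial in the two lower moments, which stay bounded. Hence
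\begin{equation}
Dc=\mu^2b^2(1+o(1))-\tfrac12b^5e^{-b}(1+o(1))=\mu^2b^2\left(1-e^{-\delta}+o(1)\right).
\end{equation}
For small $\mu$ this has the sign of $\delta$. By (\ref{shape}), $Dc$ has only one zero, so that zero lies at $\delta=o(1)$. Since $\kappa/T=(1+\mu)b=b+o(1)$, we obtain (\ref{peak}).

\end{document}
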